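\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\obs}{obs}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}

\title{\MakeUppercase{A polynomial gap theorem for obstacle numbers with applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The obstacle number of a graph is the least number of polygonal obstacles with which it can be represented as a visibility graph of points in the plane. We show that this number cannot be approximated efficiently, even within a polynomial factor. For every $\varepsilon>0$ it is hard for the \emph{existential theory of the reals} (\ER), and hence NP-hard, to distinguish $N$-vertex graphs of obstacle number one from those of obstacle number greater than $N^{1/5-\varepsilon}$. The reduction starts from the realizability of \emph{allowable sequences} and amplifies a single failure of realizability by means of point--line incidences. As an unconditional application we obtain graphs of obstacle number one for which every integer representation with at most $N^{1/5-\varepsilon}$ obstacles needs coordinates of doubly exponential size.
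\end{abstract}

\section{Introduction}

Every graph can be described by visibility among points in the plane, provided that enough obstacles are available. We use the conventions of~\cite{BCG24}. An \emph{obstacle} is a closed simple polygon. An \emph{obstacle representation} of a graph $G$ consists of pairwise disjoint obstacles and a placement of the vertices in \emph{general position} (distinct points, no three collinear), such that two vertices are adjacent if and only if the segment between them meets no obstacle. The \emph{obstacle number} $\obs(G)$ is the least number of obstacles in such a representation. An \emph{outside obstacle} is one that lies in the unbounded face of the straight-line drawing of $G$; all others are \emph{inside obstacles}.

How well can the obstacle number be approximated? Every graph on $N$ vertices has obstacle number $O(N\log N)$~\cite{BCV18}, which gives a trivial approximation within that factor. If a crossing-free drawing is given and only the obstacles have to be chosen, there is a polynomial-time approximation scheme~\cite{JS14}. For abstract graphs we know of no earlier result that excludes a constant factor. Hardness of the exact problem would not exclude it: an algorithm might still represent every graph of obstacle number one with two obstacles, or with $\log N$ of them.

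We show that no such algorithm exists unless $\mathrm{P}=\mathrm{NP}=\ER$. For every $\varepsilon>0$ it is \ER-hard to distinguish between
\[
\obs(G)=1\qquad\text{and}\qquad \obs(G)>N^{1/5-\varepsilon}.
\]
This rules out all constant, polylogarithmic and subpolynomial factors, and every guarantee that depends only on the optimum. The same construction shows, without any complexity assumption, that a bound on the precision of the coordinates can raise the number of obstacles from one to $N^{1/5-\varepsilon}$.

Our starting point is the work of Hoffmann and Merckx~\cite{HM18} on \emph{allowable sequences}, which record the orders in which a point set projects to a rotating line. They proved that realizability of these sequences is \ER-complete. They transferred this hardness to other problems by surrounding the point set with a ring of distant points, with opposite points of the ring marking a direction. We use their theorem and a variant of their ring to turn an allowable sequence into a family of half-planes.

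The main difficulty is that a representation with many obstacles need not resemble the intended one. We therefore do not try to prove that representations are unique. Instead we mark one point in each obstacle, and call a set of vertices \emph{free} if its convex hull contains no mark. From a non-realizable sequence we build a graph $H$ that can never be covered by two free sets. We then take a clique whose vertices correspond to the points of a grid, and attach a copy of $H$ to each of many half-planes. Each copy surrounds some marks, and seen from these marks its half-plane has a short description. An incidence count shows that few marks cannot provide short descriptions for all the half-planes.

\subsection{Related work and connections}

The class \ER\ consists of the problems that reduce in polynomial time to the solvability of systems of polynomial equations and inequalities over the reals. It contains NP; see~\cite{SCM24} for a survey. Many geometric hardness results for this class go back to Mn\"ev's universality theorem~\cite{M88}. Among visibility problems, the recognition of point visibility graphs~\cite{CH17} and of visibility graphs of polygons with holes~\cite{HM18} is \ER-complete. In both problems the objects that block visibility are spanned by vertices of the graph, whereas obstacles do not appear in the input at all. Hardness of approximation in \ER\ has recently been studied for order types and stretchability~\cite{DHK26}. Our proof does not use a PCP theorem.

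Obstacle numbers were introduced by Alpert, Koch and Laison~\cite{AKL10}, who showed that they are unbounded. Pach and Sar{\i}\"oz~\cite{PS11} studied split graphs, among other classes, and split graphs are also the base of our construction. Counting arguments give graphs with obstacle number $\Omega(N/\log N)$~\cite{MPP12}, $\Omega(N/(\log\log N)^2)$~\cite{DM15} and $\Omega(N/\log\log N)$~\cite{BCG24}. These arguments concern typical graphs, while a reduction needs a lower bound for specific ones.

On the algorithmic side, NP-hardness has been established for variants with additional input: a plane drawing~\cite{JS14}, a pair of graphs between which the visibility graph has to lie~\cite{CLPW16}, or the obstacle itself~\cite{BCG24}. The obstacle number is fixed-parameter tractable in the vertex cover number~\cite{BCG24}. The papers~\cite{BCG24,CLPW16,FKK22} ask for the complexity of representing a graph with one obstacle. Our subject is the gap version of this question.

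Several ingredients of the proof have a history of their own. Lemma~\ref{lem:wedge} builds on the observation of Chaplick, Lipp, Park and Wolff~\cite{CLPW16} that an outside obstacle avoids the convex hull of every clique. Passing to a part of a drawing that encloses no obstacle is also a step in the lower bounds of~\cite{MPP12,DM15}. The Ramsey property of substitution is folklore; see~\cite{NV94} for point sets. The use of a grid to force many crossings is familiar from range searching~\cite{CW89}. Our final count uses the point--line configuration of Elekes~\cite{E02}. It is in the spirit of Fredman's lower bounds for range queries~\cite{F81} and of the bounds on incidences between points and boxes in~\cite{BCS21}.

\subsection{Outline of the paper}

In Section~\ref{sec:cuts} we encode an allowable sequence by half-planes, in a way that tolerates the replacement of each half-plane by two. In Section~\ref{sec:obstacles} we turn this encoding into the graph $H$. In Section~\ref{sec:gap} we prove the main result, Theorem~\ref{thm:main}, and derive the applications.

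The only external result used for Theorem~\ref{thm:main} is Theorem~\ref{thm:HM} below. We do not know whether the exponent $1/5$ is optimal; by~\cite{BCV18} it cannot be replaced by a number larger than $1$.

\section{Allowable sequences and cut systems}\label{sec:cuts}

This section deals with point sets only. After the definitions we encode the directions of an allowable sequence in Subsection~\ref{sub:ring}, and make the encoding robust in Subsection~\ref{sub:weak}.

\subsection{Basics and notations}

We write $[n]=\{1,\dots,n\}$, and $x(p),y(p)$ for the coordinates of a point $p$.

Let $n\ge3$ and $m=\binom n2$. A \emph{simple allowable sequence} $A$ is a sequence $\pi_0,\dots,\pi_m$ of orderings of $[n]$ that starts with $\pi_0=(1,\dots,n)$, in which each step swaps two adjacent elements and each pair is swapped once~\cite{GP80}. A \emph{realization} of $A$ consists of $n$ points, labeled by increasing $x$-coordinate, whose $m$ connecting lines have distinct slopes, such that sorting the points by $y-sx$ gives $\pi_0,\dots,\pi_m$ as $s$ runs from $-\infty$ to $\infty$. Up to an isometry, this is the usual definition by projection to a rotating line. We say that a point set \emph{contains} $A$ if an isometry maps $n$ of its points to a realization of $A$.

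\begin{theorem}[{\cite[Theorem 6]{HM18}}]\label{thm:HM}
Deciding whether a simple allowable sequence has a realization is \ER-complete.
\end{theorem}

A \emph{cut system} consists of a finite, non-empty, linearly ordered ground set $P$ and a list of subsets of $P$, the \emph{cuts}. Each cut carries a sign, negative or positive. A \emph{realization} places $P$ in the plane with increasing $x$-coordinates so that, for each cut, there is a non-vertical line with the cut strictly below it, the remaining points strictly above it, and a slope of the prescribed sign.

A subset $C$ of a finite point set $X$ is \emph{separated} if some affine function is negative on $C$ and positive on $X\setminus C$. This includes $C=\emptyset$ and $C=X$. A \emph{weak realization} of a cut system is a placement of $P$ in general position in which each cut is a disjoint union of two separated sets. The order and the signs play no role in this notion.

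\begin{theorem}\label{thm:cuts}
Given a simple allowable sequence $A$, one can compute in polynomial time a cut system $T$ such that
\begin{enumerate}
\item if $A$ is realizable, then so is $T$, and
\item every weak realization of $T$ contains $A$.
\end{enumerate}
\end{theorem}

\subsection{Fixing the directions}\label{sub:ring}

Following the idea of the ring in~\cite{HM18}, we add two opposite points $l_j,r_j$ for each ordering $\pi_j$. The ground set is
\[
l_0<\dots<l_m<1<\dots<n<r_0<\dots<r_m .
\]
For each $j\in\{0,\dots,m\}$, each non-empty proper prefix $D$ of $\pi_j$, and each $i\in\{j,j+1\}$ we take the cut
\[
C(D,i)=D\cup\{r_t: t<i\}\cup\{l_t:t\ge i\}.
\]
Let $S^-$ be this system with all signs negative, and $S^+$ the same system with all signs positive.

\begin{lemma}\label{lem:ring}
If $A$ is realizable, then so are $S^-$ and $S^+$. Conversely, every injective placement of their ground set in which all cuts are separated contains $A$.
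\end{lemma}

\begin{proof}
Take a realization of $A$ and slopes $\sigma_0<\dots<\sigma_m$ such that $y-\sigma_jx$ sorts the points as $\pi_j$. For small $\eta>0$, each prefix $D$ of $\pi_j$ is the set of points below a line of slope $\sigma_j-\eta$, and also below a line of slope $\sigma_j+\eta$. Fix these lines, and put $l_t=(t-R)(1,\sigma_t)$ and $r_t=(t+R)(1,\sigma_t)$. For large $R$, one of the fixed lines, of slope $s$, passes above $r_t$ if and only if $\sigma_t<s$, and above $l_t$ if and only if $\sigma_t>s$. The two lines for $D$ therefore cut off $C(D,j)$ and $C(D,j+1)$. A vertical shear makes all slopes negative, or all slopes positive.

For the converse, fix $j$ and a non-zero linear function $\psi_j$ with $\psi_j(l_j)=\psi_j(r_j)$. Let $D$ be a non-empty proper prefix of $\pi_j$, and let $f$ and $g$ be affine functions that separate $C(D,j)$ and $C(D,j+1)$. Then $f(l_j)<0<f(r_j)$ and $g(r_j)<0<g(l_j)$. Hence a convex combination of $f$ and $g$ takes the same value at $l_j$ and $r_j$. This combination is negative on $D$ and positive on $[n]\setminus D$, so a level line of $\psi_j$ separates these two sets. Choose the sign of $\psi_j$ so that the first element of $\pi_j$ minimizes $\psi_j$ on $[n]$. Every prefix contains this element and thus lies on the lower side of its level line. It follows that $\psi_j$ increases strictly along $\pi_j$.

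In the plane of linear functions, each pair $p,q\in[n]$ defines the line $\{\psi:\psi(p)=\psi(q)\}$. The functions $\psi_{j-1}$ and $\psi_j$ lie on different sides of this line for exactly one pair, the one swapped in step $j$. Every pair is swapped at some step, so the $m$ lines are distinct, and $\psi_{j-1}$ and $\psi_j$ lie in adjacent sectors between them. The orderings $\pi_j$ are distinct, so the sectors are visited in one sense of rotation. After an isometry this sense is counterclockwise and $\psi_0$ is a positive multiple of $x$. The points of $[n]$ then realize $A$.
\end{proof}

\subsection{Weak realizations}\label{sub:weak}

Let $S$ be a cut system on $P$, and let $S_p$ be a cut system on $P_p$ for each $p\in P$. \emph{Substituting} the $S_p$ into $S$ gives a system on the disjoint union of the \emph{fibers} $P_p$, ordered lexicographically. Its cuts are
\begin{itemize}
\item $\bigcup_{p\in C}P_p$ for each cut $C$ of $S$,
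\item $C\cup\bigcup_{q<p}P_q$ for each $p$ and each negative cut $C$ of $S_p$, and
\item $C\cup\bigcup_{q>p}P_q$ for each $p$ and each positive cut $C$ of $S_p$.
\end{itemize}
Each new cut inherits the sign of $C$. If all $S_p$ equal $S'$, we write $S[S']$ for the result. We put $S^1=S$ and $S^{r+1}=S[S^r]$.

A \emph{copy} of one system in another is an injection of ground sets under which every cut of the first system is the trace of a cut of the second with the same sign. A copy in a copy is a copy, and weak realizations restrict to copies. In a substitution, the fiber $P_p$ is a copy of $S_p$, and a choice of one element from each fiber is a copy of $S$.

\begin{lemma}\label{lem:subst}
Substituting realizable systems into a realizable system gives a realizable system. Moreover, for any system $S$, every coloring of the ground set of $S^r$ with $r$ colors has a monochromatic copy of $S$.
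\end{lemma}

\begin{proof}
Take realizations of $S$ and of all $S_p$. Move the point $(x,y)$ of $S_p$ to $p+\eta(\delta x,y)$, where $\delta,\eta>0$. This divides the slopes of the lines of $S_p$ by $\delta$. A sufficiently steep line through $p$ passes above exactly the points $q<p$ if its slope is negative, and above exactly the points $q>p$ if its slope is positive. Choosing first $\delta$ and then $\eta$ small enough, we obtain a realization.

The second statement follows by induction on $r$. If every fiber of $S[S^{r-1}]$ has an element of color $r$, these elements give a copy of $S$. Otherwise some fiber uses only $r-1$ colors.
\end{proof}

We need one fixed system $\Gamma$. Its ground set is $[7]^2$ in lexicographic order. Its negative cuts are the non-empty prefixes of this order and the six sets $\{(i,j):j\le c\}$ with $c\in[6]$. Its positive cuts are the non-empty suffixes. The points $(7i+j,j)$ realize $\Gamma$, with steep lines for the prefixes and suffixes and almost horizontal lines for the other cuts.

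In a weak realization, a separated set meets the vertices of the convex hull in a cyclic interval. Therefore
\begin{equation}\label{eq:four}
\text{at most four edges of the convex hull have exactly one endpoint in a given cut.}
\end{equation}

\begin{lemma}\label{lem:gamma}
No weak realization of $\Gamma$ is in convex position.
\end{lemma}

\begin{proof}
Any two elements are distinguished by one of the twelve cuts $\{i\le c\}$ and $\{j\le c\}$ with $c\in[6]$. By~\eqref{eq:four} the convex hull has at most $48$ edges, but there are $49$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Let $Y$ be obtained by substituting $S^-$ and $S^+$ into a two-element system without cuts, and let
\[
T=\Gamma[Y^6].
\]
The number of substitution steps is constant, so $T$ can be computed in polynomial time. If $A$ is realizable, then so is $T$, by Lemmas~\ref{lem:ring} and~\ref{lem:subst}.

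Now consider a weak realization of $T$, and let $\Pi$ be its convex hull. If every fiber contained a vertex of $\Pi$, we would get a copy of $\Gamma$ in convex position. By Lemma~\ref{lem:gamma}, some fiber $F$ contains no vertex of $\Pi$. Let $X^-$ be the union of the fibers before $F$, and $X^+$ the union of those after $F$.

We first cover $F$ by six triangles. The set $X^-\cup F$ is a cut, so each point of $F$ belongs to a separated set that is disjoint from $X^+$. Hence $F$ is disjoint from $\conv X^+$. In the same way, $F$ is disjoint from $\conv X^-$. In particular, $\Pi$ has vertices in both $X^-$ and $X^+$. By~\eqref{eq:four}, at most four edges of $\Pi$ join $X^-$ to $X^+$. Let $W$ be the set of their endpoints. Deleting these edges splits the boundary of $\Pi$ into paths, each with all vertices in $X^-$ or all vertices in $X^+$. The polygon $\Pi$ is the union of $\conv W$ and the convex hulls of these paths. Thus $F\subseteq\conv W$. Since $|W|\le8$, the set $F$ is covered by at most six triangles with corners in $X^-\cup X^+$.

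Color each point of $F$ by a triangle that contains it. By Lemma~\ref{lem:subst}, one triangle $\Delta$ contains a copy of $Y$ in $F$. There is a sign $\sigma$ such that $X^\sigma$ contains at most one corner of $\Delta$. Let $Q$ be the copy of $S^\sigma$ in this copy of $Y$.

Each cut of $S^\sigma$ is the trace on $Q$ of a cut of $T$ of the form $C\cup X^\sigma$ with $C\subseteq F$. This cut contains at most one corner of $\Delta$, and it is a disjoint union of two separated sets. A separated set that meets $Q$ contains a corner of $\Delta$, so at most one of the two sets meets $Q$. Hence every cut of $S^\sigma$ is separated in $Q$, and $Q$ contains $A$ by Lemma~\ref{lem:ring}.
\end{proof}

\section{Obstacle representations}\label{sec:obstacles}

In this section we pass from cut systems to graphs. We use a single operation. For a cut system $S$ on $P$ and a graph $H$, the graph $G(S,H)$ consists of a clique on $P$ and one copy $H_C$ of $H$ for each cut $C$. We call $H_C$ the \emph{block} of $C$. Outside its block, each vertex of $H_C$ is adjacent exactly to the vertices of $P\setminus C$.

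\subsection{Preliminaries}

Given an obstacle representation, we rotate it so that the vertices have distinct $x$-coordinates. We then choose one point in the interior of each obstacle, its \emph{mark}, so that the vertices and marks together are in general position and have distinct $x$-coordinates. From now on all representations are marked in this way. A set of vertices is \emph{free} if its convex hull contains no mark. Subsets of free sets are free. A representation of a graph restricts to a representation of each induced subgraph, with the same obstacles and marks.

\begin{lemma}\label{lem:wedge}
Let $K$ be a clique and $u\notin K$ a vertex with a non-neighbor in $K$. If $K\cup\{u\}$ is free, then $u\notin\conv K$, and the neighbors of $u$ in $K$ form an interval, possibly empty, in the angular order of $K$ around $u$. In particular, the non-neighbors of $u$ in $K$ form a disjoint union of two separated subsets of $K$.
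\end{lemma}

\begin{proof}
Let $Z\subseteq\conv(K\cup\{u\})$ be a closed set whose boundary is covered by edges of the graph. An obstacle is connected and avoids all edges. If it met $Z$, it would lie in $Z$, and so would its mark. Hence no obstacle meets $Z$, and $Z$ contains no segment between non-adjacent vertices.

Taking $Z=\conv K$ shows that $u\notin\conv K$. Thus $K$ lies in an angle smaller than $\pi$ at $u$, and the angular order is linear. Suppose that a non-neighbor $q$ lies between two neighbors $p$ and $p'$ in this order. The ray from $u$ through $q$ crosses the segment $pp'$. The segment $uq$ is therefore contained in $Z=\conv K\cup\conv\{u,p,p'\}$, a contradiction.

So the non-neighbors form an initial and a final part of the angular order. Each part is cut off by a line through $u$.
\end{proof}

\subsection{Representations with one obstacle}

Consider a straight-line drawing of a graph in which the vertices have distinct $x$-coordinates. A \emph{witness} for a non-adjacent pair $v,w$ is a number $\xi$ between $x(v)$ and $x(w)$ such that the line $x=\xi$ contains no vertex and meets the segment $vw$ strictly below all the edges that it meets. A \emph{terrain drawing} is a drawing in which every non-adjacent pair has a witness.

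Witnesses survive small perturbations, so a terrain drawing can be put in general position. From each witness point on a non-edge, draw a vertical segment down to a horizontal segment below the whole drawing. This comb meets all non-edges and avoids all vertices and edges. Thickening it gives a representation with one outside obstacle.

\begin{lemma}\label{lem:terrain}
If $S$ is realizable and $H$ has a terrain drawing, then $G(S,H)$ has a terrain drawing.
\end{lemma}

\begin{proof}
Take a realization of $S$ on $P$, with lines $\ell_1,\dots,\ell_h$ for the cuts $C_1,\dots,C_h$. After a perturbation and renumbering, their slopes satisfy $s_1>\dots>s_h$.

First let $H$ be a single vertex. Place the vertex $u_i$ of the $i$-th block on $\ell_i$ at $x=-R-i$. As $R\to\infty$, each segment from $u_j$ to a point of $P$ has height $-s_jR+O(1)$ over the interval $[-R-j,-R]$. We can thus fix $R$ so large that $P$ lies to the right of $x=-R$ and the following holds:
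\begin{equation}\label{eq:above}
\text{for $i<j$ and $p,q\in P$, the segment $u_jp$ is strictly above $u_iq$ over $[x(u_i),x(u_i)+1]$.}
\end{equation}
For $q\in C_i$, the number $x(u_i)+\frac12$ is a witness for $u_i,q$. Indeed, the only edges over this abscissa start at some $u_j$ with $j\ge i$. For $j>i$ we use~\eqref{eq:above}. For $j=i$ the edges run above $\ell_i$, while $u_iq$ runs below it. For $i<j$, any number slightly smaller than $x(u_i)$ is a witness for $u_j,u_i$, because all edges over it pass strictly above $u_i$ by~\eqref{eq:above}.

Now let $H$ be arbitrary. Choose $\Lambda$ so that all segments $u_ip$ with $p\in P$ have slope greater than $1-\Lambda$. If a vertex has position $(x,y)$ in the terrain drawing of $H$, we place its copy in the $i$-th block at
\[
u_i+\eta\,(x,\ \eta y-\Lambda x).
\]
As $\eta>0$ tends to zero, the block shrinks to $u_i$. For small $\eta$, the witnesses found above therefore serve all non-adjacent pairs that are not in a common block.

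Consider a non-adjacent pair of $H$ with witness $\xi$. We claim that $x(u_i)+\eta\xi$ is a witness for its copy in the $i$-th block. The placement of the block preserves vertical lines and the order along them, which takes care of the edges inside the block. Edges from a block $j>i$ to $P$ pass above $u_i$ at a distance bounded away from zero. The only other edges over this abscissa join a vertex $(x,y)$ of the $i$-th block with $x<\xi$ to $P$. Measured from $y(u_i)$, such an edge has height at least
\[
\eta(\eta y-\Lambda x)+\eta(\xi-x)(1-\Lambda)=-\eta\Lambda\xi+\eta(\xi-x)+O(\eta^2),
\]
whereas the non-edge has height $-\eta\Lambda\xi+O(\eta^2)$. This proves the claim for small $\eta$.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:block}
Given a simple allowable sequence $A$, one can compute in polynomial time a graph $H$ such that
\begin{enumerate}
\item if $A$ is realizable, then $H$ has a terrain drawing, and
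\item in every obstacle representation of $H$ in which the vertex set is a union of two free sets, the vertex set contains $A$.
\end{enumerate}
\end{theorem}

Note that the second statement places no bound on the number of obstacles.

\begin{proof}
Let $T$ be the system from Theorem~\ref{thm:cuts}, let $K_1$ be the one-vertex graph, and put
\[
H'=G(T,K_1),\qquad H=G(T^2,H').
\]
The first statement follows from Lemma~\ref{lem:subst} and two applications of Lemma~\ref{lem:terrain}.

For the second, color the vertices of $H$ red and blue so that both color classes are free. By Lemma~\ref{lem:subst}, the clique on the ground set of $T^2$ has a monochromatic copy $Q$ of $T$. Say that $Q$ is red.

Suppose that some block $H'$ is entirely blue. Then this block is free, and by Lemma~\ref{lem:wedge} its clique is a weak realization of $T$. Otherwise every block has a red vertex. For each cut of $T$ there is then a red vertex $u$ whose non-neighbors in $Q$ form exactly this cut. Since $Q\cup\{u\}$ is free, Lemma~\ref{lem:wedge} shows that $Q$ is a weak realization of $T$. In both cases the vertex set contains $A$ by Theorem~\ref{thm:cuts}.
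\end{proof}

\section{A polynomial gap}\label{sec:gap}

In this section we amplify Theorem~\ref{thm:block} to obtain our main result.

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon<1/5$. Given a simple allowable sequence $A$, one can compute in polynomial time a graph $G$, on $N$ vertices, such that
\begin{enumerate}
\item if $A$ is realizable, then $\obs(G)=1$, and an outside obstacle suffices, and
\item in every representation of $G$ with at most $N^{1/5-\varepsilon}$ obstacles, the vertex set contains $A$.
\end{enumerate}
In particular, it is \ER-hard to distinguish between $\obs(G)=1$ and $\obs(G)>N^{1/5-\varepsilon}$.
\end{theorem}

The proof has two steps. First we show that a cut has a short description whenever its block is not a union of two free sets. Then we give a realizable cut system whose cuts cannot all have short descriptions.

\subsection{Covering cuts by boxes}

Let $S$ be any cut system on $P$, let $H$ be any graph, and consider a representation of $G(S,H)$ with at most $k$ obstacles, where $k\ge1$. We write $s_w(p)$ for the slope of the line through $w$ and $p$. A \emph{box} is a set of the form
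\[
\{p\in P: x(p)\in I,\ s_o(p)\in J\},
\]
where $o$ is a mark and $I,J$ are intervals.

\begin{lemma}\label{lem:boxes}
If the block $H_C$ is not a union of two free sets, then $C$ is a union of at most $250k^2$ boxes.
\end{lemma}

\begin{proof}
Sort the block by $x$-coordinate. Let $v$ be the first vertex such that the vertices up to and including $v$ do not form a free set. The vertices before $v$ form a free set, so the vertices from $v$ on do not.

Let $P'$ be the set of points of $P$ to the right of $v$. We show that $C\cap P'$ is a union of at most $125k^2$ boxes. The points to the left of $v$ are treated symmetrically, using the vertices from $v$ on.

By Carath\'eodory's theorem there are vertices $u_1,u_2,u_3$ of the block with $x(u_i)\le x(v)$ whose convex hull contains a mark $o$. All of $P'$ lies to the right of $u_1,u_2,u_3$ and $o$.

Fix $i$. The lines from $u_i$ to the marks split $P'$ into at most $k+1$ intervals of the order given by $s_{u_i}$. Each interval forms a free set together with $u_i$. By Lemma~\ref{lem:wedge}, two more lines through $u_i$ per interval suffice to separate the neighbors of $u_i$ from its non-neighbors. We obtain at most $3k+2\le5k$ non-vertical lines through $u_i$ that avoid $P'$, such that each point of $C\cap P'$ is separated from each point of $P'\setminus C$ by one of them.

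The three families together have at most $15k$ lines, and so at most $1+\binom{15k+1}{2}\le125k^2$ cells. Let $D\neq\emptyset$ be the part of $C\cap P'$ in one cell. Consider the box for the mark $o$ in which $I$ and $J$ are the smallest intervals containing $x(D)$ and $s_o(D)$. This box contains $D$ and is contained in $P'$. It remains to show that it contains no point $q\in P'\setminus C$.

For each $i$, a line $y=f_i(x)$ through $u_i$ strictly separates $q$ from $D$. There are two cases.
\begin{enumerate}
\item The set $D$ lies above one of these lines, say the $i$-th, and below another, say the $j$-th. Then the affine function $f_j-f_i$ is positive on $x(D)$, and hence on $I$. It is negative at $x(q)$, so $x(q)\notin I$.
\item The set $D$ lies on the same side of all three lines, say above. For $p\in D$ and any point $w$ to the left of $P'$ we have
\[
s_w(p)-s_w(q)=\frac{\det(q-w,\,p-w)}{(x(p)-x(w))\,(x(q)-x(w))}.
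\]
The denominator is positive. The numerator is an affine function of $w$. It is positive at $u_1,u_2,u_3$, and hence at $o$. Thus $s_o(p)>s_o(q)$ for all $p\in D$, so $s_o(q)\notin J$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Counting incidences}

For integers $a,b\ge2$ we use Elekes' configuration~\cite{E02}. Its points form the grid $P=[a]\times[2ab]$, and its set $L$ of lines consists of the lines $y=\alpha x+\beta$ with $\alpha\in[b]$ and $\beta\in[ab]$. Thus $|P|=2a^2b$ and $|L|=ab^2$, and each line contains $a$ points of $P$.

The cut system $B_{a,b}$ has ground set $P$ in lexicographic order. For each $\ell\in L$ it has a positive cut $C_\ell$, which consists of the points on or below $\ell$. To realize it, raise all lines by $1/2$ and apply the map $(x,y)\mapsto(x+\eta y,y)$ for a small $\eta>0$. We put $\lambda=\lceil\log_2|P|\rceil+1$.

\begin{lemma}\label{lem:count}
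Let $H$ be any graph and let $k\ge1$. Suppose that $G(B_{a,b},H)$ has a representation with at most $k$ obstacles in which no block is a union of two free sets. Then
\[
\frac{1000k^2\lambda^2}{a}+\frac{4k\lambda^2}{b}\ge1 .
\]
\end{lemma}

\begin{proof}
Each element of $P$ has two positions: one in the representation and one in the grid. We begin with the representation. For each mark $o$, rank the elements of $P$ from $0$ to $|P|-1$, once by $x$ and once by $s_o$. By general position there are no ties. A \emph{dyadic interval} is a set of ranks of the form $[j2^i,(j+1)2^i)$ with integers $j\ge0$ and $0\le i<\lambda$. Each rank lies in $\lambda$ dyadic intervals, and each interval of ranks is a union of at most $2\lambda$ of them.

A \emph{canonical set} is specified by a mark and two dyadic intervals, and consists of the elements whose two ranks lie in these intervals. Each element belongs to at most $k\lambda^2$ canonical sets, so their sizes sum to at most $k\lambda^2|P|$. Each box is a union of at most $4\lambda^2$ canonical sets. By Lemma~\ref{lem:boxes}, each cut $C_\ell$ is the union of a family $\mathcal Z_\ell$ of at most $1000k^2\lambda^2$ canonical sets.

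From here on we use the positions in the grid. Every grid point on $\ell$ belongs to $C_\ell$, so
\[
a|L|\le\sum_{\ell\in L}\ \sum_{Z\in\mathcal Z_\ell}|Z\cap\ell| .
\]
The terms with $|Z\cap\ell|\le1$ contribute at most $1000k^2\lambda^2|L|$. In every other term, $Z$ lies on or below $\ell$ and has at least two points on it. Hence $\ell$ contains an edge of the upper hull of $Z$. For fixed $Z$, each point of $Z$ lies on at most two such lines. So the other terms contribute at most twice the total size of the canonical sets. Altogether,
\[
a|L|\le1000k^2\lambda^2|L|+2k\lambda^2|P| .
\]
Division by $a|L|=a^2b^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $c\ge1$ with $1/(5+4/c)\ge1/5-\varepsilon$. For an integer $g\ge3$ put
\[
k=g^c,\qquad a=gk^2,\qquad b=gk .
\]
Then $\lambda=O(\log g)$, and the left-hand side in Lemma~\ref{lem:count} equals $1004\lambda^2/g$. This is smaller than $1$ for all $g\ge g_0$, where $g_0\ge3$ depends only on $c$.

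Let $H$ be the graph from Theorem~\ref{thm:block}, let $g=\max\{g_0,|V(H)|\}$, and define
\[
G=G(B_{a,b},H).
\]
The number of vertices is
\[
N\le 2a^2b+ab^2g=2g^3k^5+g^4k^4\le g^4k^5=k^{5+4/c}.
\]
Thus $G$ can be computed in polynomial time, and $N^{1/5-\varepsilon}\le k$.

If $A$ is realizable, then $G$ has a terrain drawing by Theorem~\ref{thm:block} and Lemma~\ref{lem:terrain}. So one outside obstacle suffices. Since $G$ is not complete, $\obs(G)=1$.

Conversely, take a representation of $G$ with at most $k$ obstacles. By Lemma~\ref{lem:count} and the choice of $g$, some block is a union of two free sets. This block contains $A$ by Theorem~\ref{thm:block}; in particular, $A$ is realizable. The hardness statement now follows from Theorem~\ref{thm:HM}.
\end{proof}

\subsection{Applications}

Since the lower side of the gap is $1$, an arbitrary dependence on the optimum does not help an approximation algorithm.

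\begin{corollary}\label{cor:approx}
Let $0<\varepsilon<1/5$ and let $f\colon\mathbb N\to\mathbb N$ be any function. If a polynomial-time algorithm computes, for every $N$-vertex graph $G$, a number between $\obs(G)$ and $f(\obs(G))\cdot N^{1/5-\varepsilon}$, then $\mathrm P=\mathrm{NP}=\ER$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\varepsilon/2$ to a sequence $A$ on $n$ elements. We have $N\ge n$, so $f(1)\le N^{\varepsilon/2}$ for all but finitely many sequences. For these inputs, the algorithm returns a number of size at most $N^{1/5-\varepsilon/2}$ if and only if $A$ is realizable.
\end{proof}

The second application needs no assumption from complexity theory. Recall that the \emph{order type} of a point set records the orientation of each triple. Goodman, Pollack and Sturmfels~\cite{GPS89} proved that there is a constant $\gamma_0>0$ such that, for all large $n$, some set of $n$ points in general position has the following property: every set of integer points with the same order type has a coordinate of absolute value at least $2^{2^{\gamma_0n}}$.

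\begin{corollary}\label{cor:grid}
For every $0<\varepsilon<1/5$ there are a constant $\gamma>0$ and infinitely many graphs $G$ with $\obs(G)=1$ that have the following property. If $G$ has $N$ vertices, then every representation of $G$ whose vertices have integer coordinates of absolute value less than $2^{2^{N^\gamma}}$ uses more than $N^{1/5-\varepsilon}$ obstacles.
\end{corollary}

\begin{proof}
Take an $n$-point set from~\cite{GPS89}. Perturb it, keeping its order type, so that the $x$-coordinates are distinct and the connecting lines have distinct slopes. Let $A$ be its allowable sequence and $G$ the graph from Theorem~\ref{thm:main}. Then $\obs(G)=1$, and $n\le N\le n^d$ for a constant $d$.

In a representation with at most $N^{1/5-\varepsilon}$ obstacles, the vertex set contains $A$. An allowable sequence determines the order type~\cite{GP80}, so $n$ of the vertices have the given order type or its mirror image. If the coordinates are integers, one of them has absolute value at least $2^{2^{\gamma_0n}}$. For large $n$ the claim follows with $\gamma=1/(2d)$.
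\end{proof}

\begin{remark}
Chaplick et al.~\cite{CLPW16} also consider the least number of obstacles when one of them must be an outside obstacle, and when all of them must be inside obstacles. The same gap holds for both parameters, as both are at least $\obs(G)$. For the first, Theorem~\ref{thm:main} applies as it stands. For the second, add a disjoint triangle to $G$ and draw it around the terrain drawing. The bounded face just inside the triangle meets every non-edge, so a thickened polygonal tree in this face is a single inside obstacle.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKL10}
H.~Alpert, C.~Koch, and J.~D. Laison.
Obstacle numbers of graphs.
\emph{Discrete Comput. Geom.}, 44(1):223--244, 2010.

\bibitem{BCG24}
M.~Balko, S.~Chaplick, R.~Ganian, S.~Gupta, M.~Hoffmann, P.~Valtr, and A.~Wolff.
Bounding and computing obstacle numbers of graphs.
\emph{SIAM J. Discrete Math.}, 38(2):1537--1565, 2024.

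\bibitem{BCV18}
M.~Balko, J.~Cibulka, and P.~Valtr.
Drawing graphs using a small number of obstacles.
\emph{Discrete Comput. Geom.}, 59:143--164, 2018.

\bibitem{BCS21}
A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao, and C.-M. Tran.
Zarankiewicz's problem for semilinear hypergraphs.
\emph{Forum Math. Sigma}, 9:e59, 2021.

\bibitem{CH17}
J.~Cardinal and U.~Hoffmann.
Recognition and complexity of point visibility graphs.
\emph{Discrete Comput. Geom.}, 57:164--178, 2017.

\bibitem{CLPW16}
S.~Chaplick, F.~Lipp, J.~Park, and A.~Wolff.
Obstructing visibilities with one obstacle.
In \emph{Proc. Graph Drawing and Network Visualization}, 2016. arXiv:1607.00278.

\bibitem{CW89}
B.~Chazelle and E.~Welzl.
Quasi-optimal range searching in spaces of finite VC-dimension.
\emph{Discrete Comput. Geom.}, 4:467--489, 1989.

\bibitem{DHK26}
J.~Dorfer, B.~Hahn, J.~C. Kirn, T.~Miltzow, and B.~Vogtenhuber.
Hardness of approximation in $\exists\mathbb R$: Collinearity logic, order types, and stretchability.
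arXiv:2612.05853, 2026.

\bibitem{DM15}
V.~Dujmovi\'c and P.~Morin.
On obstacle numbers.
\emph{Electron. J. Combin.}, 22(3):P3.1, 2015.

\bibitem{E02}
G.~Elekes.
Sums versus products in number theory, algebra and Erd\H{o}s geometry.
In \emph{Paul Erd\H{o}s and his Mathematics II}, Bolyai Soc. Math. Stud. 11, 2002.

\bibitem{FKK22}
O.~Firman, P.~Kindermann, J.~Klawitter, B.~Klemz, F.~Klesen, and A.~Wolff.
Outside-obstacle representations with all vertices on the outer face.
In \emph{Proc. Graph Drawing and Network Visualization}, 2022. arXiv:2202.13015.

\bibitem{F81}
M.~L. Fredman.
Lower bounds on the complexity of some optimal data structures.
\emph{SIAM J. Comput.}, 10(1):1--10, 1981.

\bibitem{GP80}
J.~E. Goodman and R.~Pollack.
On the combinatorial classification of nondegenerate configurations in the plane.
\emph{J. Combin. Theory Ser. A}, 29:220--235, 1980.

\bibitem{GPS89}
J.~E. Goodman, R.~Pollack, and B.~Sturmfels.
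Coordinate representation of order types requires exponential storage.
In \emph{Proc. 21st ACM Symposium on Theory of Computing}, pages 405--410, 1989.

\bibitem{HM18}
U.~Hoffmann and K.~Merckx.
A universality theorem for allowable sequences with applications.
arXiv:1801.05992, 2018.

\bibitem{JS14}
M.~P. Johnson and D.~Sar{\i}\"oz.
Representing a planar straight-line graph using few obstacles.
In \emph{Proc. Canadian Conference on Computational Geometry}, 2014.

\bibitem{M88}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In \emph{Topology and Geometry -- Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

\bibitem{MPP12}
P.~Mukkamala, J.~Pach, and D.~P\'alv\"olgyi.
Lower bounds on the obstacle number of graphs.
\emph{Electron. J. Combin.}, 19(2):P32, 2012.

\bibitem{NV94}
J.~Ne\v{s}et\v{r}il and P.~Valtr.
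A Ramsey-type theorem in the plane.
\emph{Combin. Probab. Comput.}, 3:127--135, 1994.

\bibitem{PS11}
J.~Pach and D.~Sar{\i}\"oz.
On the structure of graphs with low obstacle number.
\emph{Graphs Combin.}, 27:465--473, 2011.

\bibitem{SCM24}
M.~Schaefer, J.~Cardinal, and T.~Miltzow.
The existential theory of the reals as a complexity class: A compendium.
arXiv:2407.18006, 2024.

\end{thebibliography}

\end{document}
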